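# Large stable oscillations and chaos over unlimited distances in amplitude dynamics of colliding soliton sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the amplitudes of colliding soliton sequences in waveguide couplers with weak linear and cubic gain-loss can perform large stable oscillations, or move chaotically, over an unlimited distance while every pulse keeps its soliton shape. Previous demonstrations were numerical and covered finite distances, and chaos came with strong pulse distortion. We use the coupled nonlinear Schrödinger (NLS) model of Peleg and Chakraborty and change only the linear gain-loss profile: an amplifier returns at the carrier frequency the energy that is lost at all other frequencies. A Lyapunov functional shows that this profile damps radiation for any number of sequences. The Lotka-Volterra (LV) model for the amplitudes then holds with an error that does not grow with distance. We construct two-sequence systems with arbitrarily large stable oscillations, three-sequence systems with a large-amplitude Smale horseshoe, and many-sequence systems with any prescribed hyperbolic attractor.

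## I. Introduction

The cubic NLS equation governs the balance of dispersion and Kerr nonlinearity in optical waveguides, and its solitons are natural carriers of information [1]. In multichannel transmission, several periodic soliton sequences travel at different group velocities and collide again and again. When gain or loss is present, each collision changes the amplitudes and emits radiation. Both effects accumulate, so the long-distance behavior cannot be read off from a single collision.

Peleg and coworkers showed by perturbation theory that the amplitudes of $N$ sequences approximately obey an $N$-species LV model [2]. They used such models, together with frequency-dependent linear gain-loss [3] or Ginzburg-Landau gain-loss [4], to design stable transmission. In Ref. [5], Peleg and Chakraborty chose LV models with supercritical Hopf bifurcations. Their simulations for $2\le N\le4$ showed large amplitude oscillations up to the distance $z=5000$, and they proposed chaos with colliding solitons as the next goal.

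The closest later work is Ref. [6], where the same authors found chaos numerically with four sequences. There the pulses are distorted so strongly that their amplitudes cannot be identified, and the LV model describes only the total energies. These works leave two questions open. Can the oscillations last for all $z$? Can the amplitudes be chaotic while the pulses remain solitons?

In this paper we prove that the answer to both questions is yes. We keep the propagation equation of Ref. [5], and we choose a new linear gain-loss profile with one controlled gain per waveguide. For any $N$, the pulse distortion and the error of the LV model are then small uniformly in $z$ (Theorem 1). Every hyperbolic stable cycle of the LV model gives everlasting oscillations for an open set of initial fields (Theorem 2). Every orbit of a chaotic hyperbolic set is followed forever by the amplitudes of an actual solution (Theorem 3).

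Several ingredients come from earlier work. Uniform loss combined with a single-frequency drive stabilizes soliton trains in the Lugiato-Lefever equation [7], where an external pump fixes the amplitude. Our amplifier has no phase reference and does not select an amplitude, which leaves the amplitudes free to follow the LV dynamics. Comb filters are used to equalize the pulses of harmonically mode-locked lasers [8]. Our Lyapunov functional adds a cross term, as for damped wave equations, to the energy functional of Weinstein [9]. The proof of Theorem 3 is an inverse shadowing argument in the sense of Ref. [10].

Section II introduces the models. Section III states and proves the three theorems. Section IV constructs specific transmission setups, and Section V gives the conclusions and the limits of the results.

## II. Coupled-NLS and LV models

### A. The coupled-NLS propagation model

The fields in a coupler with $N$ waveguides satisfy [5]

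$$
i\partial_z\psi_j+\partial_t^2\psi_j+2|\psi_j|^2\psi_j=\frac i2\,\mathcal F^{-1}\big(G_j(\omega,z)\hat\psi_j\big)-2i\sum_{k\ne j}\epsilon_{3jk}|\psi_k|^2\psi_j. \tag{1}
$$

Here $z$ is distance, $t$ is time, $\mathcal F$ is the Fourier transform in $t$, $G_j$ is the linear gain-loss, and $\epsilon_{3jk}$ are the cubic gain-loss coefficients. Each sequence has $m\ge1$ pulses with spacing $T$, and the fields have period $L=mT$ in $t$. The carrier frequencies $\beta_j\in(2\pi/L)\mathbb Z$ are distinct, and $\Delta\beta=\min_{j\ne k}|\beta_j-\beta_k|$. Initial data are smooth but need not be $T$-periodic.

We write $\int f$ for $m^{-1}\int_0^Lf\,dt$, the integral per time slot, and set

$$
\langle f,h\rangle=\operatorname{Re}\int f\bar h,\qquad \|f\|^2=\langle f,f\rangle,\qquad \|f\|_1^2=\|f\|^2+\|f_t\|^2 .
$$

The field in the frame of sequence $j$ is defined by $\psi_j=e^{i\beta_jt-i\beta_j^2z}u_j(t-2\beta_jz,z)$. Let $\mathcal M$ be the orthogonal projection onto $T$-periodic functions, and put

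$$
p_j=\mathcal Mu_j,\qquad q_j=u_j-p_j,\qquad c_j=\int u_j,\qquad \eta_j=\tfrac12\|u_j\|^2 .
$$

We call $\eta_j$ the amplitude, since a soliton of amplitude $\eta$ has energy $2\eta$. The energy in the carrier line is $I_j=|c_j|^2/T$.

As in Ref. [5], $g_j(\eta_j)=g_{1j}+g_{2j}\eta_j+g_{3j}\eta_j^2$ is a quadratic feedback law with a small prefactor $\epsilon>0$. Our gain-loss profile is

$$
G_j(\omega,z)=\begin{cases}
\big[D_j+2\epsilon\eta_jg_j(\eta_j)\big]/I_j, & \omega=\beta_j,\\
-\kappa, & \omega-\beta_j\in(2\pi/T)\mathbb Z\setminus\{0\},\\
-g_L, & \text{otherwise},
\end{cases} \tag{2}
$$

where $D_j=\kappa(\|p_j\|^2-I_j)+g_L\|q_j\|^2$ is the rate at which the two constant losses remove energy. The loss $\kappa>0$ is weak. The strong loss $g_L$ acts only at frequencies where a periodic sequence has no power, and it is absent for $m=1$. The amplifier requires only power measurements.

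In the moving frames, Eq. (1) reads

$$
\begin{aligned}
\partial_zu_j={}&i(\partial_t^2u_j+2|u_j|^2u_j)-\frac\kappa2p_j-\frac{g_L}2q_j\\
&+\frac{\kappa\|p_j\|^2+g_L\|q_j\|^2+2\epsilon\eta_jg_j(\eta_j)}{2\bar c_j}-2\sum_{k\ne j}\epsilon_{3jk}|u_k^{(j)}|^2u_j,
\end{aligned} \tag{3}
$$

with $u_k^{(j)}(t)=u_k(t+2(\beta_j-\beta_k)z)$. Since $H^1$ is an algebra, the usual contraction argument gives a unique local solution that depends continuously on the data. It remains smooth and can be continued as long as $\|u_j\|_1$ and $1/|c_j|$ stay bounded.

### B. Periodic soliton sequences

A periodic sum of solitons is exactly a dnoidal wave:

$$
\phi(t)=\sum_{n\in\mathbb Z}\tilde\eta\operatorname{sech}\big(\tilde\eta(t-nT)\big)=A\operatorname{dn}(At,\mathsf k),\qquad A=\frac{2\mathsf K}{T},\quad \tilde\eta=\frac{\pi\mathsf K}{T\mathsf K'}. \tag{4}
$$

Here $\mathsf K$ and $\mathsf K'$ are the complete elliptic integrals of modulus $\mathsf k$. Both sides have Fourier coefficients $(\pi/T)\operatorname{sech}(\pi^2n/\tilde\eta T)$. In particular $\int\phi=\pi$. The profile solves $-\phi_{tt}+\lambda\phi-2\phi^3=0$ with $\lambda=A^2(2-\mathsf k^2)$.

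The amplitude

$$
\eta=\tfrac12\|\phi\|^2=\tilde\eta\Big[1+2\sum_{n\ge1}\frac{n\tilde\eta T}{\sinh(n\tilde\eta T)}\Big]
$$

increases from $\pi^2/2T$ to $\infty$ with $\mathsf k$ [11]. We use it to label the profile as $\phi_\eta$. For well-separated pulses, $\eta$ and $\tilde\eta$ differ by an exponentially small amount. The admissible amplitude vectors form the set $\mathcal A=(\pi^2/2T,\infty)^N$. We measure pulse distortion by

$$
d(z)=\max_j\ \min_{\theta,y}\big\|u_j(\cdot,z)-e^{i\theta}\phi_{\eta_j(z)}(\cdot-y)\big\|_1,
$$

which also controls the pointwise distortion.

We need the following known facts about the operators $L_+=-\partial_t^2+\lambda-6\phi^2$ and $L_-=-\partial_t^2+\lambda-2\phi^2$ on real $T$-periodic functions [12]. The operator $L_-$ is nonnegative with kernel $\mathbb R\phi$. The operator $L_+$ has one negative eigenvalue and kernel $\mathbb R\phi_t$. Also $d\eta/d\lambda>0$. By the standard argument of Ref. [9], and because $\int\phi\neq0$, they imply

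$$
\begin{aligned}
\langle L_+f,f\rangle&\ge c\|f\|_1^2&&\text{if }\langle f,\phi\rangle=\langle f,\phi_t\rangle=0,\\
\langle L_-f,f\rangle&\ge c\|f\|_1^2&&\text{if }\textstyle\int f=0 .
\end{aligned} \tag{5}
$$

The constant $c>0$ is uniform for $\eta$ in compact subsets of $(\pi^2/2T,\infty)$.

### C. The LV model for the amplitudes

Set $\epsilon_{3jk}=\epsilon Ta_{jk}/8$, and let a dot denote the derivative with respect to the slow distance $s=\epsilon z$. The LV model of Refs. [2, 5] is

$$
\dot\eta_j=F_j(\eta)=\eta_j\Big[g_j(\eta_j)-\sum_{k\ne j}a_{jk}\eta_k\Big]. \tag{6}
$$

Its flow is denoted by $\varphi^s$.

## III. Validity of the LV model at all distances

### A. Main results

Fix $N$, $m$, $T$, $g_j$ and $a_{jk}$, and define

$$
\delta=\kappa+\epsilon/\kappa,\qquad \delta_\beta=\delta/\Delta\beta .
$$

For example, $\kappa=\sqrt\epsilon$ gives $\delta=2\sqrt\epsilon$. The positive constants $c$, $C$ and $\delta_0$ never depend on $z$, $\epsilon$, $\kappa$ or the $\beta_j$. Note that $1/\Delta\beta\le L/2\pi$. A prime denotes $d/dz$, except in $S'$ and $b'(h)$ below.

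**Theorem 1 (shape preservation and LV reduction).** *Let $\mathcal B\subset\mathcal A$ be compact. There is a number $g_*$ such that, for each fixed $g_L\ge g_*$, the following holds whenever $\delta\le\delta_0$ and $d(0)\le\delta_0$. The solution of Eqs. (1)–(2) exists as long as $\eta(z)\in\mathcal B$, and*

$$
d(z)\le C\big[d(0)e^{-c\kappa z}+\delta\big]. \tag{7}
$$

*Moreover, there is a corrected amplitude vector $\xi$ with $|\xi-\eta|\le C\epsilon/\Delta\beta$ such that*

$$
\dot\xi=F(\xi)+r,\qquad |r|\le \frac{C}{\Delta\beta}\big[d(0)e^{-c\kappa z}+\delta\big]. \tag{8}
$$

In the next two theorems $g_L$ is fixed and large enough for Theorem 1 to apply. We call a compact invariant set $\Lambda$ of Eq. (6) *exponentially attracting* if

$$
\operatorname{dist}(\varphi^s(x),\Lambda)\le C_0e^{-\nu s}\operatorname{dist}(x,\Lambda),\qquad s\ge0,
$$

for some $C_0,\nu>0$ and all $x$ near $\Lambda$. Hyperbolic stable cycles and hyperbolic attractors have this property.

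**Theorem 2 (stable oscillations).** *Let $\Lambda\subset\mathcal A$ be exponentially attracting. Let $\mathcal B_0$ be a compact set whose LV orbits stay in $\mathcal A$ and tend to $\Lambda$. If $\eta(0)\in\mathcal B_0$, $d(0)\le\delta_0$ and $\delta\le\delta_0$, then the solution exists and obeys (7) for all $z\ge0$. For all large $z$, $\operatorname{dist}(\eta(z),\Lambda)\le C\delta_\beta$.*

*If $\Lambda$ is a cycle $\gamma(s)$, there is a phase $\vartheta(z)$ such that, for all large $z$,*

$$
|\eta(z)-\gamma(\vartheta(z))|\le C\delta_\beta,\qquad |\vartheta'(z)/\epsilon-1|\le C\delta_\beta. \tag{9}
$$

**Theorem 3 (chaos).** *Let $\Lambda\subset\mathcal A$ be a compact hyperbolic set of Eq. (6) without equilibria, and let $\delta\le\delta_0$.*

*(a) For every orbit $\gamma$ in $\Lambda$ there is an initial condition $u_j(t,0)=\phi_{\eta_j(0)}(t)$ whose solution satisfies $d(z)\le C\delta$ and (9), with $\vartheta(0)=0$, for all $z\ge0$.*

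*(b) Let $h$ be smaller than the topological entropy of $\Lambda$. There is $\varsigma>0$ such that, for all sufficiently small $\delta$ and all sufficiently large $Z$, at least $e^{h\epsilon Z}$ of these solutions have amplitude histories on $[0,Z]$ that differ pairwise by at least $\varsigma$ in the maximum norm.*

### B. Damping of radiation in one waveguide

The central step is an estimate for one $T$-periodic field under arbitrary forcing. For such a field $p$, let $d[p]$ be its $H^1$ distance from the functions $e^{i\theta}\phi_\eta(\cdot-y)$ with $\eta=\|p\|^2/2$.

**Lemma.** *Let $p$ be a smooth $T$-periodic solution of*

$$
p_z=i(p_{tt}+2|p|^2p)+\frac\kappa2\Big(\frac{\|p\|^2}{\int\bar p}-p\Big)+f. \tag{10}
$$

*Suppose that $\|p\|^2/2$ stays in a fixed compact subset of $(\pi^2/2T,\infty)$, and that $\kappa$ and $d[p]$ stay below a sufficiently small constant. Then*

$$
d[p(z)]\le C\Big[d[p(0)]e^{-c\kappa z}+\kappa+\int_0^ze^{-c\kappa(z-z_1)}\|f(z_1)\|_1\,dz_1\Big]. \tag{11}
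$$

*Proof. Step 1: coordinates.* Put $\eta=\|p\|^2/2$ and $\phi=\phi_\eta$. Write $p=e^{i\theta}w(t-y)$ and $w=\phi+v$. We take $\theta=\arg\int p$, and we choose $y$ by the implicit function theorem so that $\langle v,\phi_t\rangle=0$. Then $R=\|v\|_1$ is comparable to $d[p]$, and

$$
\langle w,i\rangle=0,\qquad \langle w,\phi_t\rangle=0,\qquad 2\langle\phi,v\rangle=-\|v\|^2. \tag{12}
$$

Define the action and its gradient,

$$
S(w)=\tfrac12\int\big(|w_t|^2+\lambda|w|^2-|w|^4\big),\qquad S'(w)=-w_{tt}+\lambda w-2|w|^2w .
$$

Since $S'(\phi)=0$, we have $\|S'(w)\|_{H^{-1}}\le CR$. After shifting and rotating $f$, Eq. (10) becomes

$$
w_z=-iS'(w)+i\Omega w+y'w_t+\frac\kappa2(b-w)+f, \tag{13}
$$

where $\Omega=\lambda-\theta'$ and $b=\|w\|^2/\int w$ is real. Because $\langle b-w,w\rangle=0$, we have $\eta'=\langle w,f\rangle=O(\|f\|)$.

Differentiating the first two conditions in (12) gives

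$$
\Omega\int w=\langle S'(w),1\rangle-\langle f,i\rangle,\qquad |\Omega|+|y'|\le C(R+\|f\|). \tag{14}
$$

The term with $\kappa$ drops out of both conditions, since $\langle b-w,i\rangle=\langle b-w,\phi_t\rangle=0$.

*Step 2: the excess energy.* Let $E=S(w)-S(\phi)$. With $v=v_1+iv_2$,

$$
2E=\langle L_+v_1,v_1\rangle+\langle L_-v_2,v_2\rangle+O(R^3),\qquad \langle S'(w),v\rangle=2E+O(R^3).
$$

By (12), $\int v_2=0$, $v_1$ is orthogonal to $\phi_t$, and the component of $v_1$ along $\phi$ is $O(R^2)$. Hence (5) gives $c_0R^2\le E\le CR^2$.

The variation of $\lambda$ does not contribute to $E'$, because $\|w\|=\|\phi\|$. The variation of $\phi$ does not contribute, because $S'(\phi)=0$. The first three terms of (13) are orthogonal to $S'(w)$. Writing $b-w=(b-\phi)-v$, we obtain

$$
E'=-\kappa E+\frac\kappa2\langle S'(w),b-\phi\rangle+O\big(\kappa R^3+R\|f\|_1\big). \tag{15}
$$

*Step 3: the cross term.* The second term in (15) is of order $\kappa R$ and would overwhelm the damping. However, it is almost a total derivative. For $\Theta=\langle w,i\phi\rangle=O(R)$, Eq. (13) gives

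$$
\Theta'=-\langle S'(w),\phi\rangle+\Omega\langle w,\phi\rangle+y'\langle v_t,i\phi\rangle-\frac\kappa2\Theta+O(\|f\|).
$$

By (14), $\langle S'(w),b\rangle=\Omega\|w\|^2+O(\|f\|)$. By (12), $\|w\|^2-\langle w,\phi\rangle=\|v\|^2/2$. Therefore

$$
\langle S'(w),b-\phi\rangle=\Theta'+\frac\Omega2\|v\|^2-y'\langle v_t,i\phi\rangle+\frac\kappa2\Theta+O(\|f\|). \tag{16}
$$

To control the term with $y'$, we use the momentum

$$
P=\langle w_t,iw\rangle=2\langle v_t,i\phi\rangle+O(R^2).
$$

The first three terms of (13) conserve $P$, and the constant $b$ does not contribute to $P'$. Hence $P'=-\kappa P+O(\|f\|)$. Combining (14)–(16),

$$
\Big(E-\frac\kappa2\Theta\Big)'\le-\kappa E+C\kappa\big(R^3+R|P|+\kappa R\big)+C(R+\kappa)\|f\|_1 .
$$

*Step 4: the Lyapunov functional.* Set

$$
V=E-\frac\kappa2\Theta+B(P^2+\kappa^2).
$$

For a large constant $B$, $V$ is comparable to $R^2+\kappa^2$. The term $BP^2$ contributes $-2B\kappa P^2+O(R\|f\|)$ to $V'$. For small $R$ and large $B$, Young's inequality gives

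$$
V'\le-\frac{c_0}2\kappa R^2+C\kappa^3+C(R+\kappa)\|f\|_1\le-2c\kappa V+C\sqrt V\big(\kappa^2+\|f\|_1\big).
$$

Thus $(\sqrt V)'\le-c\kappa\sqrt V+C(\kappa^2+\|f\|_1)$. Integration yields (11). ∎

### C. Proof of Theorem 1

Work on an interval on which $\eta\in\mathcal B$ and $d\le d_1$, where $d_1\le1$ is a small constant. There the norms $\|u_j\|_1$ are bounded and $|c_j|\ge\pi/2$.

*Step 1: the part that is not $T$-periodic.* Applying $1-\mathcal M$ to (3) gives

$$
\partial_zq_j=i\partial_t^2q_j-\frac{g_L}2q_j+(1-\mathcal M)\Big[2i|u_j|^2u_j-2\sum_{k\ne j}\epsilon_{3jk}|u_k^{(j)}|^2u_j\Big].
$$

The last term vanishes when all $q_k=0$, and it is Lipschitz on bounded sets of $H^1$. So $Q=(\sum_j\|q_j\|_1^2)^{1/2}$ obeys $Q'\le(C_1-g_L/2)Q$, where $C_1$ does not depend on $g_L$. With $g_*=2C_1+2$ we get

$$
Q(z)\le Q(0)e^{-z}\le Cd(0)e^{-z}.
$$

*Step 2: the $T$-periodic part.* Applying $\mathcal M$ to (3) gives Eq. (10) for $p_j$, with

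$$
f=\mathcal M\Big[2i\big(|u_j|^2u_j-|p_j|^2p_j\big)-2\sum_{k\ne j}\epsilon_{3jk}|u_k^{(j)}|^2u_j\Big]+\frac{g_L\|q_j\|^2+2\epsilon\eta_jg_j(\eta_j)}{2\bar c_j}.
$$

Hence $\|f\|_1\le C(\epsilon+Q)$. Also, $d$ is comparable to $Q+\max_jd[p_j]$. The Lemma now gives (7), since the integral in (11) is at most $C[\epsilon/\kappa+d(0)e^{-c\kappa z}]$.

For small $\delta_0$, the right side of (7) is less than $d_1/2$. By continuity, the assumption $d\le d_1$ persists, and the solution continues, as long as $\eta\in\mathcal B$.

*Step 3: averaging over collisions.* Let $\rho_j=|\psi_j|^2$, whose mean value is $2\eta_j/T$, and let $\tilde\rho_j=\rho_j-2\eta_j/T$. The terms with $\kappa$ and $g_L$ cancel exactly in the energy balance of (3), so

$$
\eta_j'=\epsilon\eta_jg_j(\eta_j)-2\sum_{k\ne j}\epsilon_{3jk}\int\rho_j\rho_k=\epsilon F_j(\eta)-\frac{\epsilon T}4\sum_{k\ne j}a_{jk}\int\rho_j\tilde\rho_k. \tag{17}
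$$

The intensity satisfies

$$
\partial_z\rho_j+2\beta_j\partial_t\rho_j=-\partial_tJ_j+Y_j .
$$

Here $J_j=2\operatorname{Im}(\bar u_j\partial_tu_j)$, evaluated at $t-2\beta_jz$, and $Y_j$ collects the gain-loss terms. The current $J_j$ vanishes on $e^{i\theta}\phi_\eta$, so $\|J_j\|\le Cd$. From (3), $\|Y_j\|\le C(\kappa+\epsilon+d)$.

Let $\chi_k$ be the antiderivative of $\tilde\rho_k$ with mean zero, and put $X_{jk}=\int\rho_j\chi_k=O(1)$. Then $\partial_z\chi_k=-2\beta_k\tilde\rho_k+O(d+\delta)$ in $L^2$. An integration by parts gives

$$
X_{jk}'=2(\beta_j-\beta_k)\int\rho_j\tilde\rho_k+O(d+\delta). \tag{18}
$$

Define

$$
\xi_j=\eta_j+\frac{\epsilon T}8\sum_{k\ne j}\frac{a_{jk}X_{jk}}{\beta_j-\beta_k}. \tag{19}
$$

Then $|\xi-\eta|\le C\epsilon/\Delta\beta$. By (17) and (18), $\dot\xi=F(\eta)+O((d+\delta)/\Delta\beta)$. Replacing $F(\eta)$ by $F(\xi)$ and using (7) proves (8). ∎

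### D. Proof of Theorem 2

Take a small closed neighborhood $\mathcal U$ of $\Lambda$. The forward LV orbits of $\mathcal B_0\cup\mathcal U$ have compact closure in $\mathcal A$. Let $\mathcal B\subset\mathcal A$ be a compact neighborhood of that closure.

By (8) and Gronwall's inequality, on any slow interval of fixed length, $\xi$ stays within $C\sup|r|$ of the LV orbit with the same starting point. The LV orbits of $\mathcal B_0$ approach $\Lambda$ uniformly. Hence, for small $\delta_0$, $\xi$ lies in $\mathcal U$ at a fixed slow distance $s_0$, and $\eta$ stays in $\mathcal B$ until then.

Choose $s_1$ with $C_0e^{-\nu s_1}\le1/2$, and let $\zeta_n=\operatorname{dist}(\xi(s_0+ns_1),\Lambda)$. Then

$$
\zeta_{n+1}\le\tfrac12\zeta_n+C\sup_{s_0+ns_1\le s\le s_0+(n+1)s_1}|r(s)| .
$$

By induction, $\xi(s_0+ns_1)\in\mathcal U$ for all $n$, and $\eta$ never leaves $\mathcal B$. So the solution is global and (7) holds. Since $|r|\le C\delta_\beta$ for large $z$, the recursion gives $\operatorname{dist}(\xi,\Lambda)\le C\delta_\beta$ for large $z$. The same bound then holds for $\eta$.

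If $\Lambda$ is a cycle, let $\vartheta$ be the phase of the point of $\Lambda$ nearest to $\xi$. This is a smooth function near $\Lambda$, and $\nabla\vartheta\cdot F=1$ on $\Lambda$. Thus $\dot\vartheta=1+O(\operatorname{dist}(\xi,\Lambda)+|r|)$, which proves (9). ∎

### E. Proof of Theorem 3

*Step 1: a continuous family of errors.* Choose $\varrho>0$ so that the closed $3\varrho$-neighborhood $\mathcal B$ of $\Lambda$ lies in $\mathcal A$. For $|a-\gamma(0)|\le\varrho$, solve Eq. (1) with $u_j(t,0)=\phi_{a_j}(t)$. Then $d(0)=0$. At $z=0$, $\rho_j$ is even and $\chi_k$ is odd, so $X_{jk}=0$ and $\xi(0)=a$.

Let $M(s,a)$ be the largest value of $\operatorname{dist}(\eta,\Lambda)$ up to slow distance $s$. Multiply the error in (8) by a continuous cutoff function of $M$ that equals $1$ for $M\le\varrho$ and $0$ for $M\ge2\varrho$. Extend the product by zero after $M$ reaches $2\varrho$, and call it $r(s,a)$.

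The error in (8) is a continuous function of the fields in $H^1$. By continuous dependence on the data, $r(s,a)$ is therefore continuous for all $s\ge0$. It satisfies $|r|\le\bar r=C\delta_\beta$.

*Step 2: a fixed point.* Along $\gamma(\sigma)$, hyperbolicity gives an invariant splitting $\mathbb R^N=E^s\oplus\mathbb RF\oplus E^u$ with bounded projections $\Pi^s$ and $\Pi^u$. Let $\ell$ be the covector with $\ell(F)=1$ that vanishes on $E^s\oplus E^u$. Let $U(\sigma,\sigma_1)$ be the linearized flow. It decays exponentially on $E^s$ for $\sigma>\sigma_1$ and on $E^u$ for $\sigma<\sigma_1$.

Consider the closed convex set of continuous pairs $(w(\sigma),s(\sigma))$, $\sigma\ge0$, with $|w|\le C_2\bar r$ and $0\le s\le2\sigma$. For such a pair put $a=\gamma(0)+w(0)$ and

$$
W=F(\gamma+w)+r(s,a),\qquad \alpha=\frac{\ell\big(F(\gamma)+DF(\gamma)w\big)}{\ell(W)},\qquad n=\alpha W-F(\gamma)-DF(\gamma)w .
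$$

Then $\ell(n)=0$ and $|\alpha-1|+|n|\le C(|w|^2+\bar r)$. Define a new pair by

$$
\tilde w(\sigma)=\int_0^\sigma U(\sigma,\sigma_1)\Pi^sn\,d\sigma_1-\int_\sigma^\infty U(\sigma,\sigma_1)\Pi^un\,d\sigma_1,\qquad \tilde s(\sigma)=\int_0^\sigma\alpha\,d\sigma_1 .
$$

We have $|\tilde w|\le C_3(C_2^2\bar r^2+\bar r)$, with $C_3$ independent of $C_2$. For $C_2=2C_3$ and small $\bar r$, the set is thus mapped into itself.

The map is continuous for locally uniform convergence. Its image is relatively compact, because $d\tilde w/d\sigma=DF(\gamma)\tilde w+n$ and $d\tilde s/d\sigma=\alpha$ are bounded. The Schauder-Tychonoff theorem gives a fixed point. At the fixed point,

$$
\frac{d}{d\sigma}(\gamma+w)=\alpha W,\qquad \frac{ds}{d\sigma}=\alpha .
$$

As a function of $s$, $\gamma+w$ therefore solves $\dot\xi=F(\xi)+r(s,a)$ with $\xi(0)=a$.

*Step 3: return to the coupled-NLS model.* Take this value of $a$. While $M\le\varrho$, the corrected amplitude (19) solves the same initial value problem, so it equals $\gamma+w$. It follows that $M\le C\delta_\beta<\varrho$, and by continuity this holds for all $s$. Equation (9) follows with $\vartheta(z)=\sigma(\epsilon z)$, and (7) gives $d\le C\delta$. This proves (a).

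*Step 4: counting.* Let $\mu=C\delta_\beta$ be the bound in (9), and choose $h_1$ between $h$ and the entropy of $\Lambda$. There is $\varsigma>0$ such that, for all large $s_1$, $\Lambda$ has at least $e^{h_1(1-\mu)s_1}$ orbits that are $5\varsigma$-separated on $[0,(1-\mu)s_1]$. Take $s_1=\epsilon Z$ and $\varsigma_1=\varsigma/(3\max_\Lambda|F|)$.

For each of the corresponding solutions, record $\lfloor(\vartheta-s)/\varsigma_1\rfloor$ at the multiples of $\varsigma_1/\mu$ in $[0,s_1]$. Successive entries differ by at most $1$, so there are at most $3^{\mu s_1/\varsigma_1}$ records. Two solutions with the same record have phases within $3\varsigma_1$ of each other. Their amplitudes therefore differ somewhere by at least $5\varsigma-\varsigma-2\mu\ge\varsigma$.

Some record is shared by at least $e^{h_1(1-\mu)s_1}3^{-\mu s_1/\varsigma_1}$ solutions. For small $\delta$ this exceeds $e^{hs_1}$, which proves (b). ∎

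## IV. Specific transmission setups with large oscillations and chaos

It remains to exhibit LV models to which the theorems apply. Multiplying all amplitudes by a constant preserves the form of Eq. (6). Any compact invariant set with positive amplitudes can therefore be moved into $\mathcal A$, for any $T$.

### A. Two-sequence transmission

A nondegenerate supercritical Hopf bifurcation creates a hyperbolic stable cycle [13], so Theorem 2 covers the mechanism of Ref. [5]. Consider the two-sequence example of that paper,

$$
\dot\eta_1=\eta_1(\eta_2-\mu),\qquad \dot\eta_2=\eta_2(-1+4\eta_2-2\eta_2^2-\eta_1).
$$

The Jacobian at the positive equilibrium has trace $4\mu(1-\mu)$. At $\mu=1$, the variables $x=\ln\eta_2$ and $y=\ln\eta_1$ satisfy $\dot x=1-e^y-2(e^x-1)^2$ and $\dot y=e^x-1$. Formula (3.4.11) of Ref. [13] gives the first Lyapunov coefficient $(-12+4)/16<0$. Hence, for $\mu$ slightly below $1$ and any $T\ge5$, Theorem 2 gives oscillations that persist for all $z$.

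The oscillations need not stay near an equilibrium.

**Proposition 1.** *For $N=2$, Eq. (6) has hyperbolic stable cycles on which $\max\eta_j/\min\eta_j$ is arbitrarily large for both $j$.*

*Proof.* Consider

$$
\dot\eta_1=\eta_1(\eta_2-1),\qquad \dot\eta_2=\eta_2\big[1-\eta_1+\tau(\eta_2-1)(b-\eta_2)\big].
$$

The function $H=\eta_1-\ln\eta_1+\eta_2-\ln\eta_2$ satisfies $\dot H=\tau(\eta_2-1)^2(b-\eta_2)$. In the plane $(\ln\eta_1,\eta_2)$, the region $\mathcal D_h=\{H\le h\}$ is convex, and for $\tau=0$ its boundary is traversed clockwise. By Green's formula, the change of $H$ in one turn is

$$
\tau\oint(\eta_2-1)(b-\eta_2)\,d\ln\eta_1+O(\tau^2)=\tau\,|\mathcal D_h|\,\big[b-b(h)\big]+O(\tau^2).
$$

Here $b(h)=2\bar\eta_2(h)-1$, and $\bar\eta_2(h)$ is the height of the centroid of $\mathcal D_h$.

The region lies in $\eta_2>0$ and reaches a height of at least $h-1$. Convexity gives $\bar\eta_2(h)\ge(h-1)/3$. So $b(h)\to\infty$, and $b'(h_0)>0$ for some arbitrarily large $h_0$. Take $b=b(h_0)$. For small $\tau>0$, the displacement of the return map has a simple zero near $h_0$ with negative slope. This is a hyperbolic stable cycle near $H=h_0$. Both amplitude ratios tend to infinity with $h_0$. ∎

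### B. Three-sequence transmission

A planar LV model cannot be chaotic, so three sequences is the smallest possible number for Theorem 3 to give chaos. Chaos in three-species LV models was found numerically in Ref. [14], and Melnikov's method was applied to perturbed LV systems in Ref. [15]. We need an example of the exact form (6). We obtain one by turning an explicit planar loop into a saddle-focus loop through a double eigenvalue, a transition studied by Belyakov [16].

We use Shilnikov's theorem [13, 17] in the following form. Suppose that a smooth three-dimensional flow has a homoclinic orbit to an equilibrium with eigenvalues $\nu$ and $-\rho\pm i\omega$, where $0<\rho<\nu$ and $\omega\ne0$. Then every neighborhood of the loop contains a compact hyperbolic set on which the flow is a suspension of the full shift on two symbols. Each orbit of this horseshoe follows the loop between successive returns.

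**Proposition 2.** *For $N=3$ and $T\ge5$, there is an open set of coefficients for which Eq. (6) has a horseshoe in $\mathcal A$. On every orbit of the horseshoe, $\eta_2$ swings forever between values close to $5/2$ and $5$.*

*Proof.* Let $\eta^*=(3/2,5/2,1)$ and consider

$$
\dot\eta_j=\eta_j\Big[\sum_{k=1}^3B_{jk}(\eta_k-\eta_k^*)+b\,\delta_{j1}\big(\eta_1-\tfrac32\big)^2\Big], \tag{20}
$$

where $\delta_{j1}$ is the Kronecker symbol. This has the form (6) for every matrix $B$ and every $b$. We start from

$$
B_0=\begin{pmatrix}-10/3&3&0\\-2&2&0\\0&0&-\nu\end{pmatrix},\qquad b_0=\frac29,\qquad \nu=\sqrt{5/2}.
$$

The third equation then decouples and has the stable equilibrium $\eta_3=1$. With $x_j=\ln\eta_j$ and $y=1/\eta_1$, the first two equations are

$$
\dot x_1=3\eta_2-2-4\eta_1+\tfrac29\eta_1^2=\frac{\partial_{x_2}H}{\eta_2^2y^2},\qquad
\dot x_2=2(\eta_2-1-\eta_1)=-\frac{\partial_{x_1}H}{\eta_2^2y^2},
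$$

where $H=\eta_2^2\big[(\eta_2-1)y^2-2y+\tfrac19\big]$.

The point $(\eta_1,\eta_2)=(3/2,5/2)$ is a saddle with eigenvalues $\pm\nu$ and $H=-125/36$. Solving $H=-125/36$ for $y$ gives the homoclinic loop

$$
y_\pm=\frac1{\eta_2-1}\Big[1\pm\frac{(2\eta_2-5)\sqrt{5-\eta_2}}{6\eta_2}\Big],\qquad \frac52\le\eta_2\le5. \tag{21}
$$

The only other positive equilibrium, $(3,4)$, is not on the loop. Since $0<y_\pm<1$, the loop lies in $\mathcal A$ for $T\ge5$.

For $(B,b)$ near $(B_0,b_0)$, the point $\eta^*$ has a one-dimensional unstable manifold and a two-dimensional stable manifold. Their signed separation $\Sigma(B,b)$ on a section across the loop is smooth, and $\Sigma(B_0,b_0)=0$.

At $B=B_0$ the system is a product, and

$$
\dot H=-(b-b_0)\,\eta_2\big(1-\tfrac32y\big)^2\dot\eta_2 .
$$

Thus $\partial_b\Sigma(B_0,b_0)$ is a nonzero multiple of the Melnikov integral

$$
\int_{5/2}^5\eta_2\Big[\big(1-\tfrac32y_-\big)^2-\big(1-\tfrac32y_+\big)^2\Big]d\eta_2
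=\frac32\int_{5/2}^5\eta_2\,(y_+-y_-)\Big(2-\frac3{\eta_2-1}\Big)d\eta_2>0 .
$$

By the implicit function theorem, for every $B$ near $B_0$ there is a value $b(B)$ for which Eq. (20) has a homoclinic orbit close to (21).

The Jacobian at $\eta^*$, in the variables $x_j$, is $B\operatorname{diag}(\eta^*)$ and does not depend on $b$. At $B_0$ it is diagonalizable with eigenvalues $\nu,-\nu,-\nu$. We can therefore choose $B$ arbitrarily close to $B_0$ with eigenvalues $\nu$ and $-(\nu-\tau)\pm i\tau$, for small $\tau>0$. Shilnikov's theorem gives the horseshoe. Being hyperbolic, it persists under small changes of all the coefficients. ∎

Theorem 3 now shows that every sequence of two symbols is realized by a solution of Eqs. (1)–(2) with three colliding sequences. The pulses stay within $C\delta$ of the soliton shape for all $z$, and the number of distinguishable amplitude histories grows exponentially with distance.

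The same holds for every $N>3$. One appends the equations $\dot\eta_j=\eta_j(1-\eta_j)$ for $j>3$. Persistence of the hyperbolic set then allows small couplings between all the sequences.

### C. Transmission with many sequences

The horseshoe above is not attracting. With more sequences, the chaotic set can be made attracting and can be prescribed. Kozlov and Vakulenko showed that large LV systems generate arbitrary hyperbolic dynamics [18]. The following version provides attraction in the whole amplitude space. It uses the approximation by ridge functions familiar from recurrent neural networks [19].

**Proposition 3.** *Let $\Lambda_0\subset(\pi^2/2T,\infty)^n$ be a hyperbolic attractor of a smooth vector field $Y$. For some $N$, there is a model (6) with a hyperbolic attractor $\Lambda\subset\mathcal A$ that is orbit equivalent to $\Lambda_0$. Its projection onto the first $n$ amplitudes can be made arbitrarily close to $\Lambda_0$.*

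*Proof.* Take a closed box in $(\pi^2/2T,\infty)^n$ with $\Lambda_0$ in its interior. Consider the functions $\sqrt{\ell(x)}$, with $\ell$ affine and positive on the box. Their closed linear span in $C^1$ contains the $\tau$-derivatives of $\sqrt{1+\tau\,p\cdot x}$ at $\tau=0$. These are nonzero multiples of $(p\cdot x)^k$, which span all polynomials. So the span is dense.

Approximate each $Y_j(x)/x_j$ in $C^1$ by a finite sum $\sum_ic_{ji}\sqrt{\ell_i(x)}$. After rescaling $\ell_i$ and $c_{ji}$, we may assume that $\sqrt{\ell_i}>\pi^2/2T$. The system

$$
\dot\eta_j=\eta_j\sum_ic_{ji}\eta_{n+i}\quad(j\le n),\qquad
\dot\eta_{n+i}=\tau^{-1}\eta_{n+i}\big[\ell_i(\eta_1,\dots,\eta_n)-\eta_{n+i}^2\big]
$$

has the form (6). For small $\tau>0$, Fenichel's theorem [20] gives a normally attracting, locally invariant manifold near $\eta_{n+i}=\sqrt{\ell_i}$. The vector field on it is $C^1$-close to $Y$. Structural stability of hyperbolic attractors completes the proof. ∎

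Take for $\Lambda_0$, for example, a suspended Plykin attractor. By Theorem 2, an open set of initial fields is drawn to soliton sequences whose amplitudes stay within $C\delta_\beta$ of this chaotic attractor. By Theorem 3, each orbit of the attractor is followed by the amplitudes of some solution.

## V. Conclusions

We proved that colliding soliton sequences in the coupled-NLS model (1) can sustain large stable amplitude oscillations and chaotic amplitude dynamics for all distances, with uniformly small pulse distortion. The reduction to the LV model holds for any number of sequences, any number of pulses per loop and any distinct carrier frequencies. This extends the finite-distance oscillations of Ref. [5] to a theorem for unlimited distance. It also shows that the pulse distortion that accompanied chaos in Ref. [6] can be avoided, already with three sequences.

The results have three limits. They use the gain-loss profile (2), and we make no claim about the flat broadband profile simulated in Ref. [5]. They require $\epsilon\ll\kappa\ll1$ and a sufficiently large $g_L$, and we have not computed the thresholds $\delta_0$ and $g_*$. Finally, the amplitudes follow LV orbits up to the small error and slow phase drift in (9). We do not assert that they are exactly periodic, or that every solution near a chaotic attractor has a positive Lyapunov exponent.

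## References

[1] L. F. Mollenauer and J. P. Gordon, *Solitons in Optical Fibers: Fundamentals and Applications* (Academic, San Diego, 2006).

[2] A. Peleg, Q. M. Nguyen, and Y. Chung, Phys. Rev. A **82**, 053830 (2010).

[3] D. Chakraborty, A. Peleg, and Q. M. Nguyen, Opt. Commun. **371**, 252 (2016); A. Peleg, Q. M. Nguyen, and T. P. Tran, Opt. Commun. **380**, 41 (2016).

[4] A. Peleg and Y. Chung, Phys. Rev. A **85**, 063828 (2012); A. Peleg and T. T. Huynh, arXiv:2401.17685.

[5] A. Peleg and D. Chakraborty, *Large stable oscillations due to Hopf bifurcations in amplitude dynamics of colliding soliton sequences*, arXiv:1612.03429.

[6] A. Peleg and D. Chakraborty, *Transition to spatiotemporal chaos with multiple colliding pulse sequences of the nonlinear Schrödinger equation*, arXiv:2608.02783.

[7] S. Hakkaev, M. Stanislavova, and A. Stefanov, arXiv:1806.04821; L. Bengel and B. de Rijk, arXiv:2502.03189.

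[8] G. T. Harvey and L. F. Mollenauer, Opt. Lett. **18**, 107 (1993).

[9] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[10] R. M. Corless and S. Yu. Pilyugin, J. Math. Anal. Appl. **189**, 409 (1995); P. E. Kloeden and J. Ombach, Ann. Polon. Math. **65**, 171 (1997).

[11] S. Gustafson, S. Le Coz, and T.-P. Tsai, *Stability of periodic waves of 1D cubic nonlinear Schrödinger equations*, Appl. Math. Res. Express (2017), arXiv:1606.04215, Sec. 3.

[12] J. Angulo Pava, J. Differential Equations **235**, 1 (2007).

[13] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, New York, 1983).

[14] A. Arneodo, P. Coullet, and C. Tresser, Phys. Lett. A **79**, 259 (1980).

[15] J. R. Christie, K. Gopalsamy, and J. Li, ANZIAM J. **42**, 399 (2001).

[16] L. A. Belyakov, Math. Notes **28**, 910 (1980).

[17] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965).

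[18] V. Kozlov and S. Vakulenko, Nonlinearity **26**, 2299 (2013).

[19] K. Funahashi and Y. Nakamura, Neural Networks **6**, 801 (1993).

[20] N. Fenichel, J. Differential Equations **31**, 53 (1979).
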